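\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\bm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{A_{\mathbf{m}}^{\mathbf{r}}}
\newcommand{\Sym}{\mathfrak{S}_{\mathbf{m}}^{\mathbf{r}}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\des}{des}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}{Remark}

\title[Self-interlacing of colored multiset Eulerian polynomials]
{A Short Proof of Self-Interlacing for Colored Multiset Eulerian Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

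\begin{document}

\begin{abstract}
Deligeorgaki, Han and Solus proved that a colored multiset Eulerian polynomial
is interlaced by its reciprocal whenever each letter has more colors than
copies. We give a short, self-contained proof. The polynomial and its reciprocal
are built side by side by first-order differential operators, and one Wronskian
identity shows that they interlace at every step. The only analytic tools are
partial fractions and the intermediate value theorem. The argument shows that
the interlacing is strict unless the polynomial is symmetric. It also recovers
the characterization of the symmetric case and applies to a larger range of
parameters.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $[n]:=\{1,\dots,n\}$ and $\one:=(1,\dots,1)$. Fix vectors of positive
integers $\bm=(m_1,\dots,m_n)$ and $\br=(r_1,\dots,r_n)$, and put
$m:=m_1+\cdots+m_n$. A \emph{colored multiset permutation} is a word
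$\pi^{\mathbf c}=\pi_1^{c_1}\cdots\pi_m^{c_m}$ in which each letter $j\in[n]$
occurs $m_j$ times and each occurrence of $j$ carries a color from $[r_j]$. Let
$\Sym$ be the set of these words. Following \cite{St,DHS}, colored letters are
compared first by color and then by letter, and we set
$\pi_{m+1}^{c_{m+1}}:=(n+1)^1$. An index $i\in[m]$ is a \emph{descent} if
$\pi_i^{c_i}>\pi_{i+1}^{c_{i+1}}$. Counting words by their number of descents
gives the \emph{colored multiset Eulerian polynomial}
\[
\A:=\sum_{\pi^{\mathbf c}\in\Sym}x^{\des(\pi^{\mathbf c})}.
\]

For $\br=\one$ these polynomials go back to MacMahon \cite{Mac}, and Simion
\cite{Si} proved that they are real-rooted. For $\bm=\one$ and $\br=r\one$ they
are the colored Eulerian polynomials of Steingr\'imsson \cite{St}, which
Br\"and\'en and Solus \cite{BS} showed to be interlaced by their reciprocals.
Deligeorgaki, Han and Solus \cite[Theorem~3.11]{DHS} established this
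\emph{self-interlacing} property for $\A$ whenever $r_j\ge m_j+1$ for all $j$.
It implies, among other things, that $\A$ is alternatingly increasing and
bi-$\gamma$-positive.

The proof in \cite{DHS} realizes $\A$ as the $h^*$-polynomial of a product of
simplices and uses reflexive polytopes to settle the case $\br=\bm+\one$. It
then applies the subdivision operator, and reaches the other values of $\br$
through a comparison theorem of Br\"and\'en \cite[Theorem~4.6]{B06} and results
of \cite{BS} on the interlacing order. Yan \cite{Yan} recently treated an ascent
analogue in the same way. Alternatively, a theorem of Br\"and\'en, Ferroni and
Jochemko \cite{BFJ} on Hadamard products reduces the problem to $n=1$.

In this paper, we prove the theorem by a direct induction that uses none of
these results. Up to a constant, $\A$ is obtained from the polynomial $1$ by
applying $m$ first-order operators, whose parameters are the numbers $k/r_j$ for
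$j\in[n]$ and $k\in[m_j]$. Its reciprocal is obtained from the parameters
$1-k/r_j$. If the latter are listed with $k$ running backwards, the hypothesis
$r_j\ge m_j+1$ says that each is at least as large as its partner. It remains to
check that one such pair of operators preserves interlacing, and this is read
off from the identity \eqref{eq:key}.

Section~\ref{sec:gf} sets up the operators. Section~\ref{sec:dist} contains the
inductive step and the theorem (Theorem~\ref{thm:main}), and
Remark~\ref{rem:credit} compares the argument with the closest earlier work.
Section~\ref{sec:more}, which is not needed for Theorem~\ref{thm:main}, applies
the same step when $\A$ has degree less than $m$.

\section{Generating function identities}\label{sec:gf}

\subsection{The colored MacMahon identity}
Our starting point is \cite[Corollary~2.2]{DHS}. For completeness we include the
standard proof, a form of the barred permutation argument of Gessel and Stanley
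\cite{GS}.

\begin{lemma}\label{lem:mac}
For all $\bm$ and $\br$,
\[
\frac{\A}{(1-x)^{m+1}}=\sum_{t\ge0}\prod_{j=1}^n\binom{r_jt+m_j}{m_j}x^t.
\]
\end{lemma}

\begin{proof}
Fix $t\ge0$. We count words $\pi^{\mathbf c}\in\Sym$ together with integer
labels $0\le\ell_1\le\cdots\le\ell_{m+1}=t$ such that $\ell_i<\ell_{i+1}$ at
each descent $i$. A word with $k$ descents has $\binom{t-k+m}{m}$ labelings,
which is the coefficient of $x^t$ in $x^k/(1-x)^{m+1}$.

On the other hand, the conditions say exactly that the pairs
$(\ell_i,\pi_i^{c_i})$, $i\in[m+1]$, increase weakly in lexicographic order. A
labeled word is therefore the same as a choice, for each $j\in[n]$, of a
multiset of $m_j$ pairs $(\ell,j^c)\le(t,(n+1)^1)$. There are $r_jt+1$ such
pairs, since either $0\le\ell<t$ and $c\in[r_j]$, or $\ell=t$ and $c=1$. This
gives $\prod_j\binom{r_jt+m_j}{m_j}$ choices.
\end{proof}

\subsection{Adding one linear factor at a time}
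Fix an integer $q\ge1$. Only $q=1$ is needed before Section~\ref{sec:more}. The
\emph{reciprocal} of a polynomial $h$ of degree at most $d$ is
$\I_dh:=x^dh(1/x)$. For such $h$ and a real number $a$, put
\[
T_{d,a}h:=x(1-x)h'+\bigl(a+(d+q-a)x\bigr)h.
\]
Equivalently,
\begin{equation}\label{eq:mono}
T_{d,a}x^k=(k+a)x^k+(d-k+q-a)x^{k+1}\qquad(0\le k\le d).
\end{equation}
For $\ba=(a_1,\dots,a_d)$, let $H_\ba:=T_{d-1,a_d}\cdots T_{1,a_2}T_{0,a_1}1$.

\begin{lemma}\label{lem:H}
The polynomials $H_\ba$ have the following properties.
\begin{enumerate}
\item $\displaystyle\frac{H_\ba}{(1-x)^{d+q}}
=\sum_{t\ge0}\binom{t+q-1}{q-1}(t+a_1)\cdots(t+a_d)\,x^t$.
In particular, $H_\ba$ does not depend on the order of the $a_i$.
\item $\I_dH_\ba=H_{q\one-\ba}$.
\item If $\ba\in(0,q)^d$, then $H_\ba$ has degree $d$ and positive coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements hold for $d=0$, and we use induction. For (1), the operator
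$x\frac{d}{dx}+a$ multiplies the coefficient of $x^t$ by $t+a$, and it sends
$h/(1-x)^{d+q}$ to $T_{d,a}h/(1-x)^{d+q+1}$. For (2), the substitution
$(k,a)\mapsto(d-k,q-a)$ swaps the two coefficients in \eqref{eq:mono}, so
$\I_{d+1}T_{d,a}=T_{d,q-a}\I_d$. For (3), both coefficients are positive when
$0<a<q$.
\end{proof}

\section{Distributional properties}\label{sec:dist}

\subsection{Preliminaries}
Let $f$ and $g$ be real-rooted polynomials with positive leading coefficients
and $\deg f-\deg g\in\{0,1\}$. Denote their zeros by
$\alpha_1\ge\alpha_2\ge\cdots$ and $\beta_1\ge\beta_2\ge\cdots$, respectively.
We say that $g$ \emph{interlaces} $f$, and write $g\preceq f$, if
\[
\alpha_1\ge\beta_1\ge\alpha_2\ge\beta_2\ge\cdots.
\]
We write $g\prec f$ if all these inequalities are strict. The following fact
about the Wronskian $W(f,g):=f'g-fg'$ is classical.

\begin{lemma}\label{lem:wronskian}
If $g\prec f$ and $\deg f\ge1$, then $W(f,g)>0$ on the real line.
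\end{lemma}

\begin{proof}
Both $g(\alpha_i)$ and $f'(\alpha_i)$ have sign $(-1)^{i-1}$. Hence
$g/f=c+\sum_ic_i/(x-\alpha_i)$ with $c_i=g(\alpha_i)/f'(\alpha_i)>0$.
Differentiating gives $W(f,g)=\sum_ic_i\bigl(f/(x-\alpha_i)\bigr)^2$, and the
polynomials $f/(x-\alpha_i)$ have no common zero.
\end{proof}

\subsection{The inductive step}
In the next two statements, the requirement that the parameters differ by at
most $1$ is automatic when $q=1$.

\begin{lemma}\label{lem:step}
Let $f$ and $g$ have degree $d\ge1$ and positive coefficients, and suppose that
$g\prec f$. If $0<a\le b<q$ and $b-a\le1$, then $T_{d,b}\,g\prec T_{d,a}f$.
\end{lemma}

\begin{proof}
Put $F:=T_{d,a}f$, $G:=T_{d,b}\,g$ and $\delta:=b-a\in[0,1]$. By
\eqref{eq:mono}, $F$ and $G$ have degree $d+1$ and positive coefficients. The
definition of the operators gives $fG-gF=(1-x)\bigl(\delta fg-xW(f,g)\bigr)$.
Since $W(xg,f)=fg-xW(f,g)$, this reads
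\begin{equation}\label{eq:key}
fG-gF=(1-x)\Bigl((1-\delta)(-x)\,W(f,g)+\delta\,W(xg,f)\Bigr).
\end{equation}
The zeros of $f$ and $g$ are negative, so $g\prec f$ implies $f\prec xg$. By
Lemma~\ref{lem:wronskian} both Wronskians are positive, and therefore
\begin{equation}\label{eq:pos}
fG-gF>0\qquad\text{on }(-\infty,0).
\end{equation}

Evaluate \eqref{eq:pos} at the zeros $\beta_1>\cdots>\beta_d$ of $g$. It shows
that $G(\beta_i)$ has the sign of $f(\beta_i)$, namely $(-1)^i$. Also $G(0)>0$,
and $G$ has sign $(-1)^{d+1}$ near $-\infty$. So $G$ has $d+1$ zeros $\gamma_i$
with
\[
0>\gamma_1>\beta_1>\gamma_2>\cdots>\beta_d>\gamma_{d+1}.
\]
Now evaluate \eqref{eq:pos} at the $\gamma_i$. It shows that $F(\gamma_i)$ has
the sign of $-g(\gamma_i)$, namely $(-1)^i$. As $F(0)>0$, the polynomial $F$ has
a zero in each of the $d+1$ intervals
$(\gamma_1,0),(\gamma_2,\gamma_1),\dots,(\gamma_{d+1},\gamma_d)$. Thus
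$G\prec F$.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $\ba,\bb\in(0,q)^d$ satisfy $0\le b_i-a_i\le1$ for all $i$. Then
$H_\bb\preceq H_\ba$, and $H_\bb\prec H_\ba$ if $\ba\ne\bb$.
\end{proposition}

\begin{proof}
If $\ba\ne\bb$, reorder the pairs $(a_i,b_i)$ so that $a_1<b_1$. Then
$b_1+(q-b_1)x\prec a_1+(q-a_1)x$, that is, $H_{(b_1)}\prec H_{(a_1)}$. Apply
Lemma~\ref{lem:step} to the remaining pairs in turn. If $\ba=\bb$, the claim is
only that $H_\ba$ is real-rooted. This is trivial for $d=0$, and otherwise it
follows from the first case after increasing $b_1$ slightly.
\end{proof}

\subsection{Self-interlacing colored multiset Eulerian polynomials}

\begin{theorem}\label{thm:main}
If $r_j\ge m_j+1$ for all $j\in[n]$, then $\I_m\A\preceq\A$. The two polynomials
are equal if $\br=\bm+\one$, and otherwise $\I_m\A\prec\A$.
\end{theorem}

\begin{proof}
Take $q=1$, and define $\ba,\bb\in(0,1)^m$ by
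\[
a_{jk}:=\frac{k}{r_j},\qquad b_{jk}:=1-\frac{m_j+1-k}{r_j}
\qquad(j\in[n],\ k\in[m_j]).
\]
We have $\prod_j\binom{r_jt+m_j}{m_j}=C\prod_{j,k}(t+a_{jk})$ for a constant
$C>0$, and $\bb$ is a rearrangement of $\one-\ba$. Lemmas~\ref{lem:mac}
and~\ref{lem:H} therefore give $\A=CH_\ba$ and $\I_m\A=CH_\bb$. Since
\[
b_{jk}-a_{jk}=\frac{r_j-m_j-1}{r_j}\in[0,1),
\]
Proposition~\ref{prop:compare} applies, and $\ba=\bb$ exactly when
$\br=\bm+\one$.
\end{proof}

This is \cite[Theorem~3.11]{DHS}, with the strict case made precise. The symbol
$\prec$ in that statement has to be read in the weak sense, as in \cite{BS},
because the case $\br=\bm+\one$ is included.

The consequences drawn in \cite{DHS} also follow by counting signs. The
\emph{$\I_m$-decomposition} of $A=\A$ is the unique pair $(u,v)$ with $A=u+xv$,
$\I_mu=u$ and $\I_{m-1}v=v$. Explicitly \cite[Lemma~2.1]{BS},
\[
u=\frac{A-x\,\I_mA}{1-x},\qquad v=\frac{\I_mA-A}{1-x}.
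\]
The polynomial $A$ is \emph{bi-$\gamma$-positive} if $u$ and $v$ are nonnegative
combinations of the polynomials $x^i(1+x)^{m-2i}$ and $x^i(1+x)^{m-1-2i}$,
respectively. It is \emph{alternatingly increasing} if its coefficients $p_i$
satisfy $p_0\le p_m\le p_1\le p_{m-1}\le\cdots$.

\begin{corollary}\label{cor:props}
If $r_j\ge m_j+1$ for all $j\in[n]$, then $\A$, $u$ and $v$ are real-rooted with
nonnegative coefficients. Consequently all three are log-concave and unimodal,
and $\A$ is bi-$\gamma$-positive and alternatingly increasing.
\end{corollary}

\begin{proof}
If $\I_mA=A$, then $(u,v)=(A,0)$. Otherwise $\I_mA\prec A$, so at the zeros
$0>\alpha_1>\cdots>\alpha_m$ of $A$ both $u(\alpha_i)$ and $v(\alpha_i)$ have
sign $(-1)^{i-1}$. Hence $u$ and $v$ vanish in each of the $m-1$ intervals
$(\alpha_{i+1},\alpha_i)$. This accounts for all zeros of $v$. The polynomial
$u$ has degree $m$ and leading coefficient $u(0)=A(0)>0$, so its last zero lies
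to the left of $\alpha_m$. Thus $u$ and $v$ have only negative zeros and are
positive at $\alpha_1$, so their coefficients are positive.

The second assertion now follows from standard facts \cite{B15,BS}. A
real-rooted polynomial with nonnegative coefficients is log-concave and
unimodal, and it is $\gamma$-positive if it is also symmetric. Moreover, $A$ is
alternatingly increasing when $u$ and $v$ are nonnegative and unimodal.
\end{proof}

\begin{rem}\label{rem:credit}
For $q=1$, the weak inequality in Proposition~\ref{prop:compare} is due to
Br\"and\'en \cite[Theorem~4.6]{B06}, up to a change of variables. His proof
changes one parameter at a time. Since interlacing is not transitive, it then
places both polynomials in a chain running from $H_{\one}$ to $H_{\mathbf 0}$
and compares the two ends by a separate identity. Lemma~\ref{lem:step} advances
both polynomials together, so the chain, the endpoint identity and the change of
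variables are not needed.

Locating zeros by alternating signs is a classical method; see Liu and Wang
\cite{LW}. Yan \cite{Yan} used it with the operators $T_{d,a}$ to prove that
every $\A$ is real-rooted, and the zeros of numerators such as $H_\ba$ are
studied in \cite{KV,CX}. The closest relative of Lemma~\ref{lem:step} that we
know is a lemma of Ma and Wang \cite[Section~4]{MW}. For
$D_L=x(1-x)\frac{d}{dx}+1+Lx$ and interlacing polynomials $g\prec f$ of
consecutive degrees, they compare $D_Lg$ with $D_Lf$ and with $D_{L+1}f$, also
by partial fractions and signs. What we add is the convex combination
\eqref{eq:key}, which handles every shift $\delta\in[0,1]$ at once, and its
application to a polynomial and its reciprocal.
\end{rem}

\section{Polynomials of smaller degree}\label{sec:more}

Now let $\bm$ and $\br$ be arbitrary, and set
\[
q:=\max_{j\in[n]}\left\lceil\frac{m_j+1}{r_j}\right\rceil,\qquad
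d:=m+1-q,\qquad \delta_j:=q-\frac{m_j+1}{r_j}\ge0.
\]
By Lemma~\ref{lem:mac} we may permute the pairs $(m_j,r_j)$, so assume that the
maximum is attained at $j=1$. Then $(q-1)r_1\le m_1<qr_1$. The $m$ numbers
$k/r_j$ all lie in $(0,q)$, and those with $j=1$ include $1,\dots,q-1$. Delete
these $q-1$ entries and call the remaining vector $\ba\in(0,q)^d$. The deleted
factors $(t+1)\cdots(t+q-1)$ form a multiple of $\binom{t+q-1}{q-1}$, so
Lemmas~\ref{lem:mac} and~\ref{lem:H} give a constant $C>0$ with
\begin{equation}\label{eq:general}
\A=CH_\ba\qquad\text{and}\qquad\I_d\A=CH_{q\one-\ba}.
\end{equation}
In particular, $\A$ has degree $d$, as shown in \cite{DHS}. We also recover the
characterization of symmetry from \cite[Section~3.2]{DHS}.

\begin{proposition}\label{prop:sym}
We have $\I_d\A=\A$ if and only if $\delta_j=0$ for all $j\in[n]$.
\end{proposition}

\begin{proof}
By \eqref{eq:general} and Lemma~\ref{lem:H}(1), symmetry holds if and only if
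the reflection $s\mapsto q-s$ preserves the multiset of entries of $\ba$. It
preserves $\{1,\dots,q-1\}$, so we may use the multiset of all $k/r_j$ instead.
The reflection maps $\{k/r_j:k\in[m_j]\}$ to its translate by $\delta_j$. So the
multiset is preserved if all $\delta_j$ vanish, and otherwise its sum increases.
\end{proof}

Theorem~\ref{thm:main} is the case $q=1$ of the following statement.

\begin{theorem}\label{thm:general}
If $(q-1)r_j\le m_j+1$ for all $j\in[n]$, then $\I_d\A\preceq\A$. The
interlacing is strict unless $\A$ is symmetric.
\end{theorem}

\begin{proof}
By \eqref{eq:general} and Proposition~\ref{prop:compare}, it suffices to
rearrange $q\one-\ba$ into a vector $\bb$ with $0\le b_i-a_i\le1$ for all $i$.
The hypothesis says that $\delta_j\le1$, so for $j\ge2$ we pair $k/r_j$ with
$k/r_j+\delta_j$.

If $r_1=1$, no entries with $j=1$ remain in $\ba$. Otherwise, let
$s_1<s_2<\cdots$ be the positive multiples of $1/r_1$ that are not integers, so
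that $s_{i+r_1-1}=s_i+1$. The first $N:=q(r_1-1)$ of them lie in $(0,q)$, and
$q-s_i=s_{N+1-i}$ for $i\in[N]$. The entries of $\ba$ with $j=1$ are
$s_1,\dots,s_e$, where $e:=m_1+1-q$. Their reflections are
$s_{c+1},\dots,s_{c+e}$, where $c:=N-e=qr_1-m_1-1$. Since $0\le c\le r_1-1$, we
may pair $s_i$ with $s_{c+i}$.
\end{proof}

Under this hypothesis, Corollary~\ref{cor:props} holds with $d$ in place of $m$,
by the same proof.

\begin{example}
Theorem~\ref{thm:general} applies when $\br=\one$ and any two multiplicities
differ by at most one. For multiplicities in $\{1,2\}$, bi-$\gamma$-positivity
was proved in \cite{MQYY}. The theorem also applies when $\br=2\one$ and
$\bm\in\{1,2\}^n$. This includes $\bm=(2,\dots,2)$ and $\bm=(2,\dots,2,1)$, for
which \cite[Section~4.1]{DHS} records only bi-$\gamma$-positivity.

Some hypothesis is needed. For $\bm=(4,1,1)$ and $\br=\one$, both zeros of
$\A=1+13x+16x^2$ lie in $(-1,0)$, so $\A$ is not interlaced by $\I_2\A$.
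\end{example}

\end{document}
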